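\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FR}{\mathrm{FR}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sV}{\mathsf{V}}
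\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title[Ramsey algebras and idempotent ultrafilters]{Ramsey algebras, and\\ a question of Carlson on idempotent ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable Ramsey algebra with two binary operations such that any ultrafilter that is idempotent for both operations has a Hausdorff ultrafilter as an image. Together with a theorem of Cancino-Manr\'{\i}quez, this shows that the existence of idempotent ultrafilters for Ramsey algebras cannot be proved in ZFC, which answers a question of Carlson. We also show in ZFC that Ellis' lemma fails for closed subalgebras of the Stone--\v{C}ech compactification of a Ramsey algebra.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Hindman's theorem} on finite sums \cite{H} is the prototype of a large family of infinitary pigeonhole principles. Carlson isolated their common form in \cite{C}, and his framework was later developed by Teh \cite{T2} under the name of \emph{Ramsey algebras}. Suppose that $A$ is a set endowed with some operations. An \emph{orderly term} is a term in which the variables occur once each and in increasing order. If $\vec a$ is a sequence in $A$, then $\FR(\vec a)$ is the set of values of orderly terms on finite subsequences of $\vec a$. A \emph{reduction} of $\vec a$ is obtained by cutting a subsequence of $\vec a$ into consecutive finite blocks, and applying an orderly term to each block. The algebra is \emph{Ramsey} if, for any $Y\subset A$, any sequence has a reduction $\vec c$ such that $\FR(\vec c)$ is contained in $Y$ or disjoint from $Y$. Semigroups are Ramsey by Hindman's theorem, and algebras of variable words are Ramsey by Carlson's theorem.

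The standard proofs of these results, following Galvin and Glazer, begin with an ultrafilter that is \emph{idempotent} for all the operations at once. The same method underlies Gowers' theorem \cite{G}, the theorems of Bergelson--Blass--Hindman \cite{BBH} and Farah--Hindman--McLeod \cite{FHM}, and the results on monoid actions of Solecki \cite{S} and Agostini--Colla \cite{AC}. For actions of finite rooted trees on partial semigroups, Lupini proved that the method is complete: the Ramsey statement holds precisely when a coherent system of idempotent ultrafilters exists \cite[Proposition 2.5 and Theorem 3.4]{L}.

Carlson asked whether the method is complete in general, that is, \emph{whether the existence of idempotent ultrafilters for a Ramsey algebra can be proved in ZFC}; see \cite{T2,T3}. The known partial results are positive. Teh obtained such ultrafilters from Martin's Axiom \cite{T1}. In ZFC, he obtained idempotent ultrafilters on suitable \emph{countable} fields of sets \cite{T3}. A related result on idempotent types in semigroups is due to Andrews and Goldbring \cite{AG}.

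In this paper we answer Carlson's question in the negative. Theorem \ref{T:main} provides, in ZFC, a countable Ramsey algebra with two binary operations such that any idempotent ultrafilter on it has a \emph{Hausdorff} image. Here a nonprincipal ultrafilter $\cV$ on $\omega$ is Hausdorff if any two functions $f,g:\omega\to\omega$ with $f(\cV)=g(\cV)$ agree on a set in $\cV$; see \cite{DF}. Cancino-Manr\'{\i}quez proved that it is consistent with ZFC that there are no Hausdorff ultrafilters \cite{CM}. In his model our algebra has no idempotent ultrafilter at all, principal or not.

The difficulty lies in the Ramsey property, which concerns every starting sequence. We verify it under the continuum hypothesis (CH), which suffices by absoluteness. We follow the strategy of \cite{L}: start from an arbitrary family of ultrafilters, and make it coherent by corrections that take place in a compact semigroup. The first correction lifts a minimal idempotent so that infinitely many substitution maps send the lift to the same ultrafilter. This is the argument for the tree with two nodes in \cite[Section 4.2]{L}, which goes back to \cite{C,BBH,FHM}. It turns the substitution maps into homomorphisms between two groups. The new ingredient is a family of operations that allows one to compute in these groups the error in a linear equation, and to feed the error back as a correction.

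The paper has four more sections. Section \ref{S:algebras} reduces the problem to one about many-sorted systems of operations. Section \ref{S:linear} deals with linear equations along ultrafilters, and contains the only use of CH. Section \ref{S:system} defines the relevant system and studies its solutions. The main result is deduced in Section \ref{S:main}.

Throughout, $\beta S$ is the compact space of ultrafilters on a set $S$, and points of $S$ are identified with principal ultrafilters. The expression $(\cU y)\ \psi(y)$ means that $\psi$ holds on a set in $\cU$. A function from $S$ to a set or to a compact Hausdorff space and its continuous extension to $\beta S$ are denoted by the same symbol. For $f:S_1\times\cdots\times S_k\to S$, we let $f(\cU_1,\ldots,\cU_k)$ be the image under $f$ of the tensor product $\cU_1\otimes\cdots\otimes\cU_k$. Thus
\[
Y\in f(\cU_1,\ldots,\cU_k)\iff(\cU_1y_1)\cdots(\cU_ky_k)\ f(y_1,\ldots,y_k)\in Y.
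\]
This extension is continuous in $\cU_1$. It commutes with the formation of orderly terms, and variables on which $f$ does not depend can be omitted.

\section{Idempotent ultrafilters on algebras}\label{S:algebras}

\subsection{Minimal idempotents}

If $(S,+)$ is a semigroup, then $(\beta S,+)$ is a compact right topological semigroup, which is usually not commutative even when $S$ is. Its idempotents are ordered by letting $e\le e'$ when $e+e'=e'+e=e$. We will use the following standard facts; see \cite[Chapters 1 and 2]{HS} for the first and \cite[Lemma 2.1]{L} for the second.

\begin{lemma}\label{L:minimal}
Suppose that $H$ is a nonempty closed subsemigroup of $\beta S$.
\begin{enumerate}
\item $H$ has a minimal idempotent. For any such idempotent $e$, the set $e+H+e$ is a group with identity $e$.
\item If $e'\in\beta S$ is an idempotent with $(e'+H)\cup(H+e')\subset H$, then $H$ has a minimal idempotent $e\le e'$.
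\end{enumerate}
\end{lemma}

\subsection{Homogeneous reductions}

Suppose that $(A,\circ_0,\circ_1)$ is an algebra with two binary operations. An ultrafilter $\cU$ on $A$ is \emph{idempotent} if $\cU\circ_0\cU=\cU\circ_1\cU=\cU$. The next lemma is Carlson's form of the Galvin--Glazer argument \cite{C}. We include a proof, since the lack of associativity requires some care.

\begin{lemma}\label{L:GG}
Suppose that $\cU$ is idempotent and contains $\FR(a_n,a_{n+1},\ldots)$ for every $n\in\omega$. Then for any $Y\in\cU$ there exists a reduction $\vec c$ of $\vec a$ such that $\FR(\vec c)\subset Y$.
\end{lemma}

\begin{proof}
Say that $Y'\in\cU$ is \emph{stable} if $Y'\in c\circ_e\cU$ for all $c\in Y'$ and $e<2$. We first show that any $Y\in\cU$ has a stable subset. Set $Z_0=A\setminus Y$. For an ordinal $\alpha>0$, let $Z_\alpha$ be obtained from $Z_{<\alpha}=\bigcup_{\alpha'<\alpha}Z_{\alpha'}$ by adding every $c$ such that $Z_{<\alpha}\in c\circ_{e(c)}\cU$ for some $e(c)<2$. Let $Z$ be the union of these sets. Define $\chi:Z\to2$ recursively as follows. It vanishes on $Z_0$, and if $c$ enters at a later stage then $(\cU y)\ \chi(c)\ne\chi(c\circ_{e(c)}y)$. If $Z\in\cU$, then $Z\setminus Z_0\in\cU$, and $e(c)$ has a constant value $e$ on a set in $\cU$. This gives $\chi(\cU)\ne\chi(\cU\circ_e\cU)$, which is impossible. Hence $A\setminus Z$ belongs to $\cU$, and it is stable by construction.

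We now choose stable sets $Y\supset Y_0\supset Y_1\supset\cdots$ and elements $c_n$ with the following property: whenever $s$ is the value of an orderly term on a subsequence of $(c_0,\ldots,c_n)$ that starts with $c_j$, one has $s\in Y_j$. Let $Y_0$ be any stable subset of $Y$. At stage $n>0$, only finitely many such pairs $(s,j)$ have appeared. Hence there is a stable $Y_n\subset Y_{n-1}$ with $s\circ_eY_n\subset Y_j$ for all these pairs and all $e<2$. At each stage, pick $c_n\in Y_n$ that is the value of an orderly term on entries of $\vec a$ beyond those already used. A term other than a variable has the form $s\circ_es'$, so the required property follows by induction on the length of the term.
\end{proof}

\subsection{Systems of operations}\label{S:coding}

\begin{definition}
A \emph{system} is given by nonempty countable sets $S_i$ for $i\in\omega$, called \emph{sorts}, and countably many operations $f:S_{i_1}\times\cdots\times S_{i_k}\to S_i$ with $k\ge1$. The indices $i_1,\ldots,i_k,i$ are part of the data of $f$.
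\begin{itemize}
\item A \emph{solution} is a family of ultrafilters $\cU_i\in\beta S_i$ such that $f(\cU_{i_1},\ldots,\cU_{i_k})=\cU_i$ for every operation $f$.
\item A \emph{$G_\delta$ subsystem} is a family of nonempty sets $H_i\subset\beta S_i$, each an intersection of countably many clopen sets, such that every operation $f$ maps $H_{i_1}\times\cdots\times H_{i_k}$ to $H_i$.
\end{itemize}
\end{definition}

We associate with a system a countable algebra $(A,\circ_0,\circ_1)$. For each $i$, fix $d_i\in S_i$ and a list $(f_{m,i})_{m\in\omega}$, possibly with repetitions, consisting of the identity $f_{0,i}$ of $S_i$ and of all the operations with values in the sort $i$. The elements of $A$ are the square arrays $u=(u(m,i))_{m,i<L}$ with $u(m,i)\in S_i$, of any finite \emph{size} $|u|=L\ge1$. We call $m$ the row index. Set $\pi_{m,i}(u)=u(m,i)$ if $m,i<|u|$, and $\pi_{m,i}(u)=d_i$ otherwise.

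For each $L$ and $m,i<L$, fix a set $I_L(m,i)$ of integers $\ge L$ whose cardinality is the arity of $f_{m,i}$. We require that $\max I_L(m,i)<\min I_L(m',i')$ whenever $(m,i)$ precedes $(m',i')$ lexicographically.

If $|v|\le|u|$, then both $u\circ_0v$ and $u\circ_1v$ are the array of size $|u|+1$ with entries $d_i$. If $|v|>|u|=L$, then both products have size $L$, and
\begin{gather*}
(u\circ_0v)(0,i)=u(0,i),\qquad(u\circ_0v)(m+1,i)=v(m,i),\\
(u\circ_1v)(m,i)=f_{m,i}\bigl(\pi_{\rho_1,i_1}(v),\ldots,\pi_{\rho_k,i_k}(v)\bigr).
\end{gather*}
Here $I_L(m,i)=\{\rho_1<\cdots<\rho_k\}$, and $i_1,\ldots,i_k$ are the sorts of the arguments of $f_{m,i}$. We say that an ultrafilter on $A$ is \emph{large} if it contains $\{u:|u|\ge n\}$ for every $n$.

\begin{proposition}\label{P:coding}
Suppose that $A$ is the algebra associated with a system.
\begin{enumerate}
\item If $\cU\in\beta A$ is idempotent, then $(\pi_{0,i}(\cU))_{i\in\omega}$ is a solution of the system.
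\item If every $G_\delta$ subsystem contains a solution, then $A$ is Ramsey and has an idempotent ultrafilter.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\cW_0,\ldots,\cW_\rho$ are large, and set $\cW=\cW_0\circ_0(\cW_1\circ_0(\cdots\circ_0\cW_\rho))$. For arrays $u_0,\ldots,u_\rho$ of increasing sizes, row $m$ of the corresponding product is a truncation of row $0$ of $u_m$. Therefore, for $\rho_1<\cdots<\rho_k\le\rho$,
\begin{equation}\label{E:rows}
(\pi_{\rho_1,i_1},\ldots,\pi_{\rho_k,i_k})(\cW)=\pi_{0,i_1}(\cW_{\rho_1})\otimes\cdots\otimes\pi_{0,i_k}(\cW_{\rho_k}).
\end{equation}

(1) The product of two arrays of size $L$ has size $L+1$, so $\cU$ is large. Set $\cU_i=\pi_{0,i}(\cU)$. Applying \eqref{E:rows} with all the factors equal to $\cU$, we obtain $\pi_{m,i}(\cU)=\cU_i$. We also obtain $\pi_{m,i}(u\circ_1\cU)=f_{m,i}(\cU_{i_1},\ldots,\cU_{i_k})$ whenever $|u|>m,i$. Since $\cU\circ_1\cU=\cU$, the conclusion follows.

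(2) Fix a sequence $\vec a$ in $A$, and let $F_n$ be the set of elements of $\FR(a_n,a_{n+1},\ldots)$ of size at least $n$. This set is nonempty. Indeed, either the sizes in $\vec a$ are unbounded, or some size occurs infinitely often. In the second case, the left-nested products of entries of that size have unbounded sizes. Let $C$ be the nonempty compact set of ultrafilters that contain every $F_n$. Observe that
\begin{equation}\label{E:tail}
F_n\in u\circ_e\cW\quad\text{for all }u\in F_n,\ \cW\in C,\ e<2.
\end{equation}
In particular $C$ is closed under both operations. By compactness, $\pi_{m,i}(C)$ is the set of ultrafilters that contain $\pi_{m,i}(F_n)$ for every $n$. Set $H_i=\pi_{0,i}(C)$. We claim that this is a $G_\delta$ subsystem. Fix $u_n\in F_n$ for each $n$, and let $L_n=|u_n|$.

We first check that $\pi_{m,i}(C)\subset H_i$. Let $\cW\in C$ and $n>m,i$, and write $I_{L_n}(0,i)=\{\rho\}$, so that $\rho>m$. Applying $\rho-m$ times the map $\cW\circ_0(\cdot)$ to $\cW$ gives $\cW'\in C$ with $\pi_{\rho,i}(\cW')=\pi_{m,i}(\cW)$. Thus $\pi_{m,i}(\cW)=\pi_{0,i}(u_n\circ_1\cW')$, and this contains $\pi_{0,i}(F_n)$ by \eqref{E:tail}.

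Suppose now that $\cV_l\in H_{i_l}$ for $1\le l\le k$ are arguments for $f_{m,i}$. For $n>m,i$, equation \eqref{E:rows} provides $\cW\in C$ such that $\pi_{m,i}(u_n\circ_1\cW)=f_{m,i}(\cV_1,\ldots,\cV_k)$. By \eqref{E:tail} this ultrafilter contains $\pi_{m,i}(F_n)$. As $n$ is arbitrarily large, it belongs to $\pi_{m,i}(C)\subset H_i$. This proves the claim.

Let $(\cU_i)$ be a solution with $\cU_i\in H_i$. Let $\cU^L$ be the ultrafilter on arrays of size $L$ obtained by placing $\cU_i$ at the position $(m,i)$, and taking the tensor product in lexicographic order. By \eqref{E:rows} and the choice of the sets $I_L(m,i)$, there exists $\cW\in C$ with $u_n\circ_1\cW=\cU^{L_n}$. Hence $F_n\in\cU^{L_n}$. Let $\cU$ be the limit of $(\cU^{L_n})_{n\in\omega}$ along a nonprincipal ultrafilter. Then $\cU\in C$. The image of $\cU$ under any finite list of distinct maps $\pi_{m,i}$, in lexicographic order, is the tensor product of the corresponding $\cU_i$. It follows from the definition of the operations that $\cU^L\circ_e\cU=\cU^L$ for all $L$ and $e<2$. By continuity in the first variable, $\cU$ is idempotent. Lemma \ref{L:GG} now shows that $A$ is Ramsey.
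\end{proof}

\section{Linear equations along ultrafilters}\label{S:linear}

\subsection{A Boolean ring of graphs}

Let $R$ be the compact space of sequences $r=(r(x))_{x\in\omega}$, where $r(x)$ is a two-element subset of $\{1,\ldots,2x+2\}$. One can think of $r$ as a list of the edges of a graph. Let $\Lambda$ be the countable ring of continuous functions $R\to\F$, and let $M$ be the $\Lambda$-module of finitely supported sequences $m=(m_0,m_1,\ldots)$ in $\Lambda$. For $x\in\omega$ and $i\ge1$, let $b_{x,i}\in\Lambda$ be the characteristic function of $\{r:i\in r(x)\}$. Set
\[
\ell_x(m)=\ell_*(x,m)=m_0+\sum_{i\ge1}b_{x,i}m_i.
\]
If $t\in M$ and $t_0=0$, then $\ell_x(t)$ takes the value $1$ at $r$ exactly when the coloring $i\mapsto t_i(r)$ separates the endpoints of the edge $r(x)$. We will solve the equations $\ell_x(t)=1$ in a weak sense along an ultrafilter. In the following, \emph{linear} means $\F$-linear.

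\begin{lemma}\label{L:step}
Suppose that $B$ is a countable $\Lambda$-module, $\varepsilon:B\to\F$ is linear, and $X\subset\omega$ is infinite. There exist an infinite $Y\subset X$ and linear maps $\tau_i:B\to\F$ for $i\ge1$ such that, for each $\mu\in B$,
\[
\sum_{i\ge1}\tau_i(b_{x,i}\mu)=\varepsilon(\mu)\quad\text{for all but finitely many }x\in Y.
\]
\end{lemma}

\begin{proof}
Define $g_x:B\to\bigoplus_{i\ge1}B$ by $g_x(\mu)=(b_{x,i}\mu)_{i\ge1}$. For $r\in R$, let $B_r=B/J_rB$, where $J_r$ is the ideal of functions that vanish at $r$. We indicate images in $B_r$ and in $\bigoplus_iB_r$ by the subscript $r$. If $\mu_r=0$, then $\mu$ is annihilated by the characteristic function of a clopen neighborhood of $r$. By compactness, if $\mu_r=0$ for all $r$, then $\mu=0$. Observe that $g_x(\mu)_r=\mu_r\otimes1_{r(x)}$, which is the vector with entry $\mu_r$ at the two positions in $r(x)$ and zero elsewhere. In particular $g_x$ is injective.

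Fix a nonprincipal ultrafilter $\cX$ on $X$. Let $B'$ be the subspace of those $\mu$ for which $g_x(\mu)$ has a constant value $\gamma(\mu)$ on a set in $\cX$. The map $\gamma$ is linear and injective. We claim that, for every vector $v$ and every $\mu\notin B'$,
\begin{equation}\label{E:escape}
(\cX x)\ g_x(\mu)\notin v+\gamma(B').
\end{equation}
Otherwise there is $X'\in\cX$ such that $g_x(\mu)\in v+\gamma(B')$ for all $x\in X'$. Fix $r\in R$. If $\nu_r=0$ for all $\nu\in B'$, then $g_x(\mu)_r=v_r$ on $X'$. Suppose instead that $\nu_r\ne0$ for some $\nu\in B'$. Then $r(x)$ has a constant value $s$ on a set in $\cX$, and $\gamma(B')_r\subset B_r\otimes1_s$. Considering $x\in X'$ with $r(x)=s$, we see that $v_r\in B_r\otimes1_s$. Hence $\mu_r\otimes1_{r(x)}\in B_r\otimes1_s$ for all $x\in X'$. Thus either $\mu_r=0$, or $r(x)=s$ for all $x\in X'$. In every case $g_x(\mu)_r$ is constant on $X'$. As $r$ is arbitrary, $\mu\in B'$. This proves \eqref{E:escape}.

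Write $B$ as an increasing union of finite subspaces $F_n$. Using \eqref{E:escape}, choose $x_0<x_1<\cdots$ in $X$ such that $g_{x_n}$ agrees with $\gamma$ on $F_n\cap B'$, and
\[
g_{x_n}(\mu)\notin D_n:=\gamma(B')+\sum_{k<n}g_{x_k}(F_k)\quad\text{for }\mu\in F_n\setminus B'.
\]
Define a linear functional $\tau$ on $D_0$ by $\tau\circ\gamma=\varepsilon$. Since $g_{x_n}(F_n)\cap D_n=\gamma(F_n\cap B')$, one can extend $\tau$ from $D_n$ to $D_{n+1}$ in such a way that $\tau\circ g_{x_n}=\varepsilon$ on $F_n$. Finally extend $\tau$ to the whole direct sum, let $\tau_i$ be its restriction to the $i$-th summand, and set $Y=\{x_n:n\in\omega\}$.
\end{proof}

Let $\Lambda^*$ be the space of all linear maps $\Lambda\to\F$. It is a $\Lambda$-module, where $(\lambda\mu)(\lambda')=\mu(\lambda\lambda')$.

\begin{proposition}\label{P:CH}
Assume CH, and suppose that $X\subset\omega$ is infinite. There exist a nonprincipal ultrafilter $\cV$ on $\omega$ containing $X$ and an ultrafilter $\cT$ on $M$ containing $\{t:t_0=0\}$ such that, for every $\mu\in\Lambda^*$,
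\[
(\cV x)(\cT t)\ \mu(\ell_x(t))=\mu(1).
\]
\end{proposition}

\begin{proof}
By CH, $\Lambda^*$ is the union of a continuous increasing chain $(B_\alpha)_{\alpha<\omega_1}$ of countable submodules with $B_0=0$. We define infinite sets $X_\alpha\subset X$, decreasing modulo finite sets, and we extend linear maps $\tau_i$ successively to each $B_\alpha$. We require that, for each $\mu\in B_\alpha$,
\[
\sum_{i\ge1}\tau_i(b_{x,i}\mu)=\mu(1)\quad\text{for all but finitely many }x\in X_\alpha.
\]
Start with $X_0=X$. At a limit stage take the union of the maps and a pseudointersection of the sets.

At a successor stage, first extend the maps $\tau_i$ linearly to $B_{\alpha+1}$ in any way. By diagonalization there is an infinite $X'\subset X_\alpha$ on which, for each $\mu\in B_{\alpha+1}$, the expression $\mu(1)+\sum_i\tau_i(b_{x,i}\mu)$ is eventually constant. Its eventual value $\varepsilon(\mu)$ is linear in $\mu$ and vanishes on $B_\alpha$. Apply Lemma \ref{L:step} to $B_{\alpha+1}/B_\alpha$, $\varepsilon$, and $X'$. Let $X_{\alpha+1}$ be the resulting set, and add the resulting functionals to the maps $\tau_i$. This does not change $\tau_i$ on $B_\alpha$, and it gives the required identity.

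Let $\cV$ be a nonprincipal ultrafilter that contains every $X_\alpha$. On a finite-dimensional subspace of $\Lambda^*$, any linear functional is the evaluation at an element of $\Lambda$. Hence there is an ultrafilter $\cT$ containing $\{t:t_0=0\}$ such that $(\cT t)\ \mu(t_i)=\tau_i(\mu)$ for all $i\ge1$ and $\mu\in\Lambda^*$. When $t_0=0$ we have $\mu(\ell_x(t))=\sum_i(b_{x,i}\mu)(t_i)$, and the conclusion follows.
\end{proof}

\subsection{Sums of four elements of the same color}

Bogolyubov's lemma asserts that for every $k$ there exists $d$ with the following property. If a subset $Y$ of a finite $\F$-vector space has density at least $1/k$, then $Y+Y+Y+Y$ contains a subspace of codimension at most $d$; see \cite[Section 4.6]{TV}.

\begin{lemma}\label{L:four}
Suppose that $\cU\in\beta\Lambda$ contains the kernel of every $\mu\in\Lambda^*$. There exists an ultrafilter $\cD$ on $\Lambda^4$ whose four coordinate images are equal, and whose image under the sum map is $\cU$.
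\end{lemma}

\begin{proof}
Fix a coloring $c$ of $\Lambda$ with $k$ colors, and write $\Lambda$ as an increasing union of finite subspaces. On each of these subspaces there are a color and $d$ linear functionals such that any element of their common kernel is a sum of four elements of that color. Pass to a subsequence along which the color is constant and the functionals converge pointwise. The common kernel of the $d$ limit functionals belongs to $\cU$, and it consists of sums of four elements of one color. Thus, for any $Y\in\cU$, the set of $c$-monochromatic quadruples with sum in $Y$ is nonempty. As $c$ and $Y$ vary, these sets have the finite intersection property. Any ultrafilter $\cD$ that contains them all is as required.
\end{proof}

\section{A system of substitution maps}\label{S:system}

\subsection{The system}

Let $\iota:\Lambda\to M$ be the inclusion of the $0$-th coordinate. Let $\cL$ be the countable set of maps $\ell:M\to\Lambda$ of the form $\ell(m)=m_0+\sum_{i\ge1}\lambda_im_i$, where $\lambda_i\in\Lambda$ and only finitely many $\lambda_i$ are nonzero. Each of them satisfies $\ell\circ\iota=\mathrm{id}$. They play the role of the variable substitution maps, with $\Lambda$ in place of the constant words. The set $\cL$ contains the maps $\ell_x$, as well as
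\[
\sigma_0(m)=m_0,\quad\sigma_1(m)=m_0+m_1,\quad\sigma_2(m)=m_0+m_2,\quad\sigma_3(m)=m_0+m_1+m_2.
\]
Observe that $\sigma_0+\sigma_1+\sigma_2+\sigma_3=0$.

Our system $\mathfrak S$ has a sort $\sV$ with underlying set $\omega$, and a sort $\sP$ with underlying set $\Lambda$. Its other sorts, all with underlying set $M$, are $\sE$, $\sW$, $\sN$, and one sort $\sQ_\Phi$ for each auxiliary map $\Phi$, as defined below. In the following two lists the letters $x,p,m,w,n,q_\Phi$, with or without primes, stand for variables of sort $\sV,\sP,\sE,\sW,\sN,\sQ_\Phi$, respectively. Set
\[
\theta(n,w',x,w)=\sigma_3(n)+\sigma_0(w')+1+\ell_x(w).
\]
The \emph{auxiliary maps} are the following countably many functions with values in $M$:
\begin{itemize}
\item[(A1)] $p\mapsto pt$, for each $t\in M$;
\item[(A2)] $m\mapsto\iota(m_0)+m_1t$, for each $t\in M$;
\item[(A3)] $\Psi(n,w',x,m,m',w)=\bigl(0,\ \ell_x(m'),\ \theta(n,w',x,m+w),\ 0,\ 0,\ldots\bigr)$.
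\end{itemize}
The operations of $\mathfrak S$ are the following, where the arguments are taken in the order in which they are written:
\begin{itemize}
\item[(O1)] $x*x'$, of sort $\sV$, which is $x$ if $x<x'$ and $x+1$ otherwise;
\item[(O2)] $p+p'$ and $\ell(m)$ for $\ell\in\cL$, of sort $\sP$;
\item[(O3)] $m+m'$, $\iota(p)+m$, and $m+\iota(p)$, of sort $\sE$;
\item[(O4)] $m+w$, $m+n$, and $m+q_\Phi$, of sorts $\sW$, $\sN$, and $\sQ_\Phi$, respectively;
\item[(O5)] $q_\Phi+m+\Phi(\bar y)+m'$, of sort $\sE$, where $\Phi$ is an auxiliary map and $\bar y$ is a tuple of new variables of the sorts required by $\Phi$;
\item[(O6)] $\sigma_i(n)+p$ for $i<3$, and $\theta(n,w',x,w)+p$, of sort $\sP$.
\end{itemize}
We denote the components of a solution by $\cV,\cP,\cE,\cW,\cN,\cQ_\Phi$.

\begin{proposition}\label{P:Hausdorff}
In any solution of $\mathfrak S$, the ultrafilter $\cV$ is nonprincipal and Hausdorff.
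\end{proposition}

\begin{proof}
Since $x*x\ne x$, the ultrafilter $\cV$ is nonprincipal. Suppose that $f,g:\omega\to\omega$ differ on a set in $\cV$. We may assume that they differ everywhere. After renaming their values as $1,2,\ldots$ in order of first appearance in $f(0),g(0),f(1),g(1),\ldots$, the formula $r(x)=\{f(x),g(x)\}$ defines a point of $R$.

Evaluation at $r$ extends to a continuous homomorphism $\chi:\beta\Lambda\to\F$. From $\cP+\cP=\cP$ we get $\chi(\cP)=0$. Then (O6) gives $\chi(\sigma_i(\cN))=0$ for $i<3$, and therefore also for $i=3$. Let $c(i)\in\F$ be the limit of $w_i(r)$ along $\cW$. The last operation in (O6) gives
\[
(\cV x)\quad c(0)+1+c(0)+c(f(x))+c(g(x))=0.
\]
Thus $c(f(\cV))\ne c(g(\cV))$, and $f(\cV)\ne g(\cV)$.
\end{proof}

\subsection{The groups associated with a subsystem}

For the rest of this section, fix a $G_\delta$ subsystem $H_\sV,H_\sP,H_\sE,\ldots$ of $\mathfrak S$. By (O2) and (O3), $H_\sP$ and $H_\sE$ are closed subsemigroups of $\beta\Lambda$ and $\beta M$. Choose a minimal idempotent $\cP$ of $H_\sP$. By (O3) and Lemma \ref{L:minimal}, there is a minimal idempotent $\cE$ of $H_\sE$ with $\cE\le\iota(\cP)$. For $\ell\in\cL$, the idempotent $\ell(\cE)\in H_\sP$ lies below $\ell(\iota(\cP))=\cP$. Hence
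\[
\ell(\cE)=\cP\quad\text{for every }\ell\in\cL.
\]
In particular, $\cP$ and $\cE$ satisfy the equations that come from (O2) and (O3).

Consider the groups
\[
G=\cP+H_\sP+\cP,\qquad G'=\cE+H_\sE+\cE.
\]
Every $\ell\in\cL$ restricts to a group homomorphism $G'\to G$. These groups need not be abelian, and we denote the inverse of $\alpha$ by $\alpha^{-1}$. For $h\in\beta\Lambda$, set $\bar h=\cP+h+\cP$. We say that $h$ is \emph{admissible} if $\bar h\in G$. This is the case whenever $h+\cP\in H_\sP$. For instance, $0$ and all the elements of $H_\sP$ are admissible.

An auxiliary map can only be used together with an element of $H_{\sQ_\Phi}$, over which we have no control. The next lemma shows that this element cancels when two inputs are compared.

\begin{lemma}\label{L:cancel}
Suppose that $\Phi$ is an auxiliary map, and $s,s'$ are tuples of ultrafilters from the subsystem, of the sorts required by $\Phi$. There exists $z\in G'$ with the following property. If $\ell\in\cL$ is such that $h=\ell(\Phi(s))$ and $h'=\ell(\Phi(s'))$ are admissible, then $\ell(z)=\bar h^{-1}+\overline{h'}$.
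\end{lemma}

\begin{proof}
Fix $\cQ\in H_{\sQ_\Phi}$. By (O5), both
\[
y=\cE+\cQ+\cE+\Phi(s)+\cE\quad\text{and}\quad y'=\cE+\cQ+\cE+\Phi(s')+\cE
\]
belong to $G'$. Set $z=y^{-1}+y'$. Given $\ell$ as in the statement, let $j=\cP+\ell(\cQ)+\cP$. Then $\ell(y)=j+\bar h$ and $\ell(y')=j+\overline{h'}$. Since $j=j+\cP=\ell(y)+\bar h^{-1}$, we have $j\in G$. We can therefore cancel $j$ in $\ell(z)=(j+\bar h)^{-1}+j+\overline{h'}$.
\end{proof}

Let $\Omega$ be the image of the homomorphism $(\sigma_0,\sigma_1,\sigma_2,\sigma_3):G'\to G^4$. An argument in the style of Goursat's lemma shows that $\Omega$ is defined by a single abelian relation.

\begin{lemma}\label{L:quotient}
There exists a homomorphism $\alpha\mapsto[\alpha]$ from $G$ to an $\F$-vector space such that
\[
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)\in\Omega\iff[\alpha_0]+[\alpha_1]+[\alpha_2]+[\alpha_3]=0.
\]
\end{lemma}

\begin{proof}
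For $\alpha\in G$ and $i<j<4$, let $\Delta_{ij}(\alpha)\in G^4$ have $\alpha$ at the positions $i,j$ and the identity $\cP$ elsewhere. There is $t\in M$, with entries in $\{0,1\}$, such that $\sigma_i(t)=\sigma_j(t)=1$ and $\sigma_k(t)=0$ for the other two indices $k$. Lemma \ref{L:cancel}, applied to $p\mapsto pt$ with $s=\cP$ and $s'=\alpha$, shows that $\Delta_{ij}(\alpha)\in\Omega$.

Let $K$ be the subgroup of those $\alpha\in G$ such that $(\cP,\cP,\cP,\alpha)\in\Omega$. Conjugating by the elements $\Delta_{03}(\alpha)$, we see that $K$ is normal. Furthermore
\[
\Delta_{03}(\alpha)+\Delta_{13}(\alpha)+\Delta_{01}(\alpha^{-1})=(\cP,\cP,\cP,\alpha+\alpha).
\]
Hence $G/K$ has exponent at most $2$, and it is an $\F$-vector space. Let $[\,\cdot\,]$ be the quotient map. Adding successively $\Delta_{i3}(\alpha_i^{-1})$ for $i<3$ to the right of $(\alpha_0,\ldots,\alpha_3)$, we see that this tuple belongs to $\Omega$ if and only if $\alpha_3+\alpha_0^{-1}+\alpha_1^{-1}+\alpha_2^{-1}\in K$.
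\end{proof}

For an admissible $h$ we write $[h]$ for $[\bar h]$. Applying Lemma \ref{L:quotient} to the image of $\cE+z+\cE$, we obtain
\begin{equation}\label{E:sum}
[\sigma_0(z)]+[\sigma_1(z)]+[\sigma_2(z)]+[\sigma_3(z)]=0\quad\text{for every }z\in H_\sE.
\end{equation}
Observe also that $\ell_*(\cV,u)\in H_\sP$ for any $u\in H_\sE$ and $\cV\in\beta\omega$, since it is a limit of the elements $\ell_x(u)$ of $H_\sP$. We now show that, for suitable $\cV$, any prescribed class arises in this way.

\begin{lemma}\label{L:feedback}
Suppose that $\cV$ and $\cT$ are as in Proposition \ref{P:CH}, and $\varepsilon\in G$. There exists $u\in H_\sE$ such that $\sigma_0(u)=\cP$ and $[\ell_*(\cV,u)]=[\varepsilon]$.
\end{lemma}

\begin{proof}
Since $\Delta_{13}(\varepsilon)\in\Omega$, there is $z\in G'$ with $\sigma_0(z)=\cP$ and $\sigma_1(z)=\varepsilon$. For $\lambda\in\Lambda$, let $\kappa(\lambda)\in G$ be the image of $z$ under the map $m\mapsto m_0+\lambda m_1$. Then $\kappa(0)=\cP$ and $\kappa(1)=\varepsilon$.

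Fix $t\in M$, and let $\Phi$ be the corresponding map in (A2). For any $\ell\in\cL$, the composition $\ell\circ\Phi$ is the element $m\mapsto m_0+\ell(t)m_1$ of $\cL$. Lemma \ref{L:cancel} with $s=\cE$ and $s'=z$ therefore gives $\zeta(t)\in G'$ such that
\begin{equation}\label{E:kappa}
\ell(\zeta(t))=\kappa(\ell(t))\quad\text{for every }\ell\in\cL.
\end{equation}
Extend $\zeta$ and $\kappa$ to continuous maps $\beta M\to H_\sE$ and $\beta\Lambda\to H_\sP$. By continuity, \eqref{E:kappa} holds for all $t\in\beta M$. Set $u=\zeta(\cT)$. Then $\sigma_0(u)=\kappa(0)=\cP$. Taking the limit along $\cV$ of $\ell_x(u)=\kappa(\ell_x(\cT))$, we also obtain $\ell_*(\cV,u)=\kappa(\ell_*(\cV,\cT))$.

The ultrafilter $1+\ell_*(\cV,\cT)$ contains the kernel of every $\mu\in\Lambda^*$. Let $\cD$ be the ultrafilter on $\Lambda^4$ obtained from it by Lemma \ref{L:four}. For any function $\varphi:\Lambda^4\to\Lambda$, set $I(\varphi)=[\kappa(\varphi(\cD))]$. Given two such functions $\varphi,\psi$, let $t\in\beta M$ be the image of $\cD$ under $(0,\varphi,\psi,0,\ldots)$. Equations \eqref{E:sum} and \eqref{E:kappa} for $\zeta(t)$ show that $I(\varphi+\psi)=I(\varphi)+I(\psi)$. The coordinate functions $\mathrm{pr}_1,\ldots,\mathrm{pr}_4$ all have the same value under $I$. Hence
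\[
[\ell_*(\cV,u)]=I(1+\mathrm{pr}_1+\mathrm{pr}_2+\mathrm{pr}_3+\mathrm{pr}_4)=I(1)+4I(\mathrm{pr}_1)=[\varepsilon].\qedhere
\]
\end{proof}

\subsection{Solutions under the continuum hypothesis}

\begin{theorem}\label{T:solution}
Assume CH. Then every $G_\delta$ subsystem of $\mathfrak S$ contains a solution.
\end{theorem}

\begin{proof}
We keep the notation above. We have already chosen $\cP$ and $\cE$, and we now choose $\cV$, $\cW$, $\cN$, and $\cQ_\Phi$, in this order.

If a principal ultrafilter $x$ belongs to $H_\sV$, then so does $x*x=x+1$. As $H_\sV$ is closed and nonempty, it contains a nonprincipal ultrafilter. The countably many sets that define $H_\sV$ thus have an infinite pseudointersection $X$. Let $\cV$ and $\cT$ be obtained from $X$ by Proposition \ref{P:CH}. Then $\cV\in H_\sV$, and $\cV*\cV=\cV$ since $\cV$ is nonprincipal.

Fix arbitrary elements $\cW_0\in H_\sW$ and $\cN_0\in H_\sN$. For $y\in H_\sE$, set
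\[
Z(y)=\theta(\cN_0,\ \cE+\cW_0,\ \cV,\ \cE+y+\cW_0).
\]
By (O4) and (O6), the ultrafilters $Z(y)$ and $\sigma_i(\cN_0)$ for $i<3$ are admissible. Consider the tuple $s_y=(\cN_0,\cE+\cW_0,\cV,\cE,y,\cW_0)$. The images of $\Psi(s_y)$ under $\sigma_0,\sigma_1,\sigma_2,\sigma_3$ are, respectively,
\[
0,\qquad\ell_*(\cV,y),\qquad Z(\cE),\qquad Z(y).
\]
For the last one we have used the identity $\ell_x(m')+\theta(n,w',x,m+w)=\theta(n,w',x,m+m'+w)$. All four are admissible, and $\ell_*(\cV,\cE)=\cP$. Apply Lemma \ref{L:cancel} to $\Psi$, $s_\cE$, and $s_y$, and then apply \eqref{E:sum} to the resulting element of $G'$. This gives
\begin{equation}\label{E:variation}
[Z(y)]=[Z(\cE)]+[\ell_*(\cV,y)].
\end{equation}

By Lemma \ref{L:feedback} there is $u\in H_\sE$ with $\sigma_0(u)=\cP$ and
\[
[\ell_*(\cV,u)]=[Z(\cE)]+\sum_{i<3}[\sigma_i(\cN_0)].
\]
Set $\cW=\cE+u+\cW_0$. Since $\sigma_0(\cW)=\sigma_0(\cE+\cW_0)$, we have $\theta(\cN_0,\cW,\cV,\cW)=Z(u)$. Let $h_i=\sigma_i(\cN_0)$ for $i<3$, and $h_3=Z(u)$. By \eqref{E:variation}, $[h_0]+[h_1]+[h_2]+[h_3]=0$. Lemma \ref{L:quotient} then gives $z\in G'$ such that $\sigma_i(z)=\bar h_i^{-1}$ for all $i<4$. Set $\cN=z+\cN_0$. Since $\sigma_i(z)+\cP=\sigma_i(z)$, we have
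\begin{align*}
\sigma_i(\cN)+\cP&=\sigma_i(z)+h_i+\cP=\cP\qquad\text{for }i<3,\\
\theta(\cN,\cW,\cV,\cW)+\cP&=\sigma_3(z)+h_3+\cP=\cP.
\end{align*}
These are the equations that come from (O6).

By (O4), $\cW\in H_\sW$ and $\cN\in H_\sN$. Suppose finally that $\Phi$ is an auxiliary map. Its arguments have sorts among $\sV,\sP,\sE,\sW,\sN$. Let $s$ be the corresponding tuple of the ultrafilters already chosen, and fix $\cQ\in H_{\sQ_\Phi}$. By (O5), the element $y=\cE+\cQ+\cE+\Phi(s)+\cE$ belongs to $G'$. Set $\cQ_\Phi=y^{-1}+\cQ\in H_{\sQ_\Phi}$. Then
\[
\cQ_\Phi+\cE+\Phi(s)+\cE=y^{-1}+y=\cE,
\]
which is the equation that comes from (O5). Each of $\cW$, $\cN$, and $\cQ_\Phi$ is a sum whose first term lies in $G'$, so it is unchanged by adding $\cE$ on the left. Thus the equations that come from (O4) hold as well.
\end{proof}

\section{Ramsey algebras without idempotent ultrafilters}\label{S:main}

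Enumerate the sorts of $\mathfrak S$ so that $\sV$ has index $0$. Let $(A,\circ_0,\circ_1)$ be the associated algebra, as in Subsection \ref{S:coding}. Since $|u\circ_eu|=|u|+1$, it has no idempotent element, and so it is nondegenerate in the sense of \cite{T2}.

\begin{theorem}\label{T:main}
The countable algebra $(A,\circ_0,\circ_1)$ has the following properties.
\begin{enumerate}
\item It is a Ramsey algebra.
\item If $\cU$ is an idempotent ultrafilter on $A$, then $\pi_{0,0}(\cU)$ is a nonprincipal Hausdorff ultrafilter on $\omega$.
\item If CH holds, then $A$ has an idempotent ultrafilter.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (2) follows from Proposition \ref{P:coding}(1) and Proposition \ref{P:Hausdorff}. Under CH, assertions (1) and (3) follow from Proposition \ref{P:coding}(2) and Theorem \ref{T:solution}.

To prove (1) in ZFC, force with the countable partial functions from $\omega_1$ to $2$. This makes CH true and adds no new countable sequences of elements of the ground model. Hence $\mathfrak S$ and $A$ are unchanged, and so are the subsets of $A$ and the sequences in $A$. The Ramsey property only quantifies over these objects. It holds in the extension, and therefore it holds in the ground model.
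\end{proof}

We now recall the result of Cancino-Manr\'{\i}quez \cite{CM} mentioned in the introduction.

\begin{theorem}[Cancino-Manr\'{\i}quez]
If ZFC is consistent, then so is ZFC together with the assertion that there is no nonprincipal Hausdorff ultrafilter on $\omega$.
\end{theorem}

Combining it with Theorem \ref{T:main}, we obtain the answer to Carlson's question.

\begin{corollary}
Suppose that ZFC is consistent. Then the existence of an idempotent ultrafilter on the Ramsey algebra $A$ is independent of ZFC. In particular, ZFC does not prove that every Ramsey algebra has an idempotent ultrafilter, even for countable algebras with two binary operations.
\end{corollary}

By Ellis' lemma, for a semigroup $S$, any nonempty closed subsemigroup of $\beta S$ contains an idempotent. The analogous statement for Ramsey algebras is false outright.

\begin{corollary}
In ZFC, there is a nonempty closed subset of $\beta A$ that is closed under $\circ_0$ and $\circ_1$ and contains no idempotent ultrafilter.
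\end{corollary}

\begin{proof}
Let $\cV$ be a nonprincipal ultrafilter on $\omega$ that is not Hausdorff. For instance, one can take a copy of $\cX\otimes\cX$ with $\cX$ nonprincipal, as the two projections show. Let $C$ be the set of large ultrafilters $\cU$ on $A$ such that, for all $m<m'$, one has $\pi_{m,0}(\cU)=\cV$ and $(\cU u)\ \pi_{m,0}(u)<\pi_{m',0}(u)$. This set is closed. It is nonempty, since it contains any limit, as $L\to\infty$, of lexicographic tensor products on arrays of size $L$ that have $\cV$ at the positions $(m,0)$.

The set $C$ is closed under $\circ_0$ because $\cV$ is nonprincipal. Each $f_{m,0}$ is either the identity or $*$. Thus, if $\cU\in C$ and $|u|>m$, then $(\cU v)\ (u\circ_1v)(m,0)=\pi_{\rho,0}(v)$, where $\rho=\min I_{|u|}(m,0)$ increases with $m$. Hence $C$ is closed under $\circ_1$ as well. By Theorem \ref{T:main}(2), it contains no idempotent ultrafilter.
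\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C. Agostini and E. Colla, \emph{Ramsey monoids}, arXiv:2012.02506.

\bibitem{AG} U. Andrews and I. Goldbring, \emph{Hindman's theorem and idempotent types}, arXiv:1508.03613.

\bibitem{BBH} V. Bergelson, A. Blass, and N. Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. \textbf{68} (1994), 449--476.

\bibitem{CM} J. Cancino-Manr\'{\i}quez, \emph{Every maximal ideal may be Kat\v{e}tov above of all $F_\sigma$ ideals}, Trans. Amer. Math. Soc. \textbf{375} (2022), 1861--1881.

\bibitem{C} T. J. Carlson, \emph{Some unifying principles in Ramsey theory}, Discrete Math. \textbf{68} (1988), 117--169.

\bibitem{DF} M. Di Nasso and M. Forti, \emph{Hausdorff ultrafilters}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1809--1818.

\bibitem{FHM} I. Farah, N. Hindman, and J. McLeod, \emph{Partition theorems for layered partial semigroups}, J. Combin. Theory Ser. A \textbf{98} (2002), 268--311.

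\bibitem{G} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. \textbf{13} (1992), 141--151.

\bibitem{H} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second ed., de Gruyter, Berlin, 2012.

\bibitem{L} M. Lupini, \emph{Actions of trees on semigroups, and an infinitary Gowers--Hales--Jewett Ramsey theorem}, arXiv preprint, November 2016.

\bibitem{S} S. Solecki, \emph{Monoid actions and ultrafilter methods in Ramsey theory}, Forum Math. Sigma \textbf{7} (2019); arXiv:1611.06600.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, Cambridge, 2006.

\bibitem{T1} W. C. Teh, \emph{Ramsey algebras and strongly reductible ultrafilters}, Bull. Malays. Math. Sci. Soc. \textbf{37} (2014), 931--938.

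\bibitem{T2} W. C. Teh, \emph{Ramsey algebras}, J. Math. Log. \textbf{16} (2016); arXiv:1403.5831.

\bibitem{T3} W. C. Teh, \emph{Ramsey algebras and the existence of idempotent ultrafilters}, Arch. Math. Logic \textbf{55} (2016), 475--491; arXiv:1501.07353.

\end{thebibliography}

\end{document}
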